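# Cyclic branched covers of knots: rigidity of the covering group and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed hyperbolic 3-manifold is a cyclic branched cover of at most nine knots, and of at most three with degree greater than two. A closed 3-manifold other than $S^3$ is a cyclic branched cover of a knot for at most three odd prime degrees. All three bounds are sharp. They follow from a rigidity theorem: inside any finite group action, a covering group of order at least six has at most two conjugates, and these commute. We also show that $A_5$ is the only nonabelian simple group that can occur in such an action.

## 1. Introduction

Throughout, $M$ is a closed connected oriented 3-manifold. Finite group actions are smooth, faithful and orientation-preserving. Following [BFMPZ], a cyclic group $H$ of order $n\ge2$ acting on $M$ is *hyperelliptic* if $M/H\cong S^3$ and $M\to M/H$ is the $n$-fold cyclic cover branched along a knot.

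Zimmermann [Z1] proved that a hyperbolic manifold is a cyclic *unbranched* cover of a knot for at most three coprime degrees, starting from the fact that the covering groups commute. He observed that the branched case is not understood when the isometry group is nonsolvable, and that it is not known which simple groups occur. We settle the branched case.

### Previously known results

* A hyperbolic manifold is the double branched cover of at most nine knots (Reni [Re]), and nine is attained (Kawauchi [Ka]).
* In a hyperbolic manifold, hyperelliptic groups whose orders are not powers of two commute up to conjugacy under extra hypotheses, such as solvability of the isometry group (Reni–Zimmermann [RZ1]). Mecchia [Me] restricted the nonsolvable case, leaving all $\mathrm{PSL}_2(q)$ with $q\ge5$ odd as candidates.
* A simple group containing a hyperelliptic involution is $A_5$ (Zimmermann [Z2]).
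* An *integral homology sphere* other than $S^3$ is a cyclic branched cover of a knot for at most three odd primes (Boileau–Paoluzzi–Zimmermann [BPZ]).
* The best general bounds are due to Boileau, Franchi, Mecchia, Paoluzzi and Zimmermann [BFMPZ]. A finite group acting on $M\not\cong S^3$ has at most **fifteen** conjugacy classes of hyperelliptic subgroups, and at most **six** whose order is not a power of two. Such an $M$ is a cyclic branched cover of a knot for at most **six** odd primes. They leave optimality open, and the 2026 survey [P] still records the bounds of fifteen knots and six primes.

### New results

In Theorems A, B and D, $G$ is a finite group acting on $M\not\cong S^3$.

**Theorem A.** *Let $H\le G$ be hyperelliptic of order $n\ge6$. Then $C_G(H)$ is an abelian normal subgroup of $G$, of rank at most 2 and index at most 4. It contains every hyperelliptic subgroup of order at least 3. Moreover $|G:N_G(H)|\le2$.*

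**Theorem B.** *$G$ has at most nine conjugacy classes of hyperelliptic subgroups, and at most three of order at least 3.*

**Theorem C.** *A closed orientable 3-manifold is $S^3$ if and only if it is a cyclic branched cover of a knot for four distinct odd prime degrees.*

**Theorem D.** *If $G$ has a hyperelliptic subgroup, then every nonabelian simple subgroup of $G$ is isomorphic to $A_5$. If $G$ has one of order at least 3, then every nonabelian composition factor of $G$ is $A_5$.*

When $M$ is hyperbolic, the orbifold theorem conjugates each covering group into the finite group $\mathrm{Isom}^+(M)$. This gives the following.

**Corollary.** *A closed hyperbolic 3-manifold $M$ is a cyclic branched cover of at most nine knots, and of at most three with degree greater than two. If $M$ is the $n$-fold cover of $K$ with $n\ge6$, then the lifts of symmetries of $K$ have index at most two in $\mathrm{Isom}^+(M)$.*

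All these numbers are sharp. Nine and three are attained by hyperbolic manifolds [Ka, RZ1]. The Brieskorn spheres $\Sigma(p,q,r)$ realize three odd primes. The Poincaré sphere has an $A_5$-action whose six subgroups of order 5 are hyperelliptic, so Theorem A fails for $n=5$.

The main new ingredient is homological. A generator of $H$ has no fixed vector on any composition factor of $H_1(M;\mathbb F_\ell)$. Propositions 3.2 and 5.1 play this against equivariant Poincaré duality. We use the Gorenstein–Harada theorem, but not the full classification of finite simple groups.

**Conventions.** We write $F(G)$ for the Fitting subgroup, $E(G)$ for the product of the components (subnormal quasisimple subgroups), and $G^\infty$ for the last term of the derived series. The group $F(G)E(G)$ contains its centralizer. The *automizer* of $P\le G$ is $N_G(P)/C_G(P)$. For coprime action, transfer and other standard group theory see [G].

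We freely use Smith theory, geometrization, and the linearity of finite actions on $S^3$. A cyclic branched cover of a knot of degree $p^a$ is an $\mathbb F_p$-homology sphere. A 2-group acting on an $\mathbb F_2$-homology 3-sphere has a *linear model*: an embedding in $SO(4)$ under which every subgroup has a fixed set in $S^3$ of the same dimension as in the given action [DH].

## 2. The stabilizer of the axis

Let $c$ be a circle fixed pointwise by a nontrivial element of $G$. Looking at a tubular neighbourhood of $c$, we see that its stabilizer $G_c$ embeds in $(S^1\times S^1)\rtimes\{\pm1\}$. The elements preserving the orientation of $c$ form an abelian group of rank at most 2. All other elements are involutions inverting that group. We call a finite subgroup of $(S^1\times S^1)\rtimes\{\pm1\}$ *axial*.

In §§2–9, except §5, we assume $M\not\cong S^3$ and let $H=\langle h\rangle\le G$ be hyperelliptic of order $n$, with fixed circle $A$. Put $N=N(H)=G_A$, and let $C=C(H)$ be the subgroup preserving the orientation of $A$.

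By the Smith conjecture, the pointwise stabilizer of $A$ is $H$. Consequently:

* distinct hyperelliptic subgroups intersect trivially;
* $C/H$ is cyclic;
* $N=N_G(H_0)$ whenever $1\ne H_0\le H$;
* for $y\in H$, the centralizer $C_G(y)$ is $C$ if $y$ has order at least 3, and is $N$ if $y$ has order 2.

The next lemma is a variant of results in [BFMPZ, §3].

**Lemma 2.1.** *Let $n\ge3$ and put $D=\{g\in G: H^g\le C\}$.*

(a) *$C$ contains at most three hyperelliptic subgroups. If it contains three, their orders are pairwise coprime.*

(b) *$D=N_G(C)$, $|D:N|\le2$, and $D/C$ is an elementary abelian 2-group of order at most 4.*

(c) *A hyperelliptic subgroup meeting $C$ nontrivially lies in $C$. In particular, every hyperelliptic subgroup of $D$ of order at least 3 lies in $C$.*

(d) *If $p\mid n$ is an odd prime, the Sylow $p$-subgroup of $C$ is Sylow in $G$ and has normalizer $D$. The automizer of any $p$-subgroup of $G$ is an elementary abelian 2-group.*

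(e) *If $n$ is a power of 2, every 2-subgroup containing $H$ lies in $D$.*

*Proof.* (a) Let $H'\ne H$ be a hyperelliptic subgroup of $C$. Its axis $A'$ is $C$-invariant and disjoint from $A$. Since $n\ge3$ we have $H\le C(H')$, and hence $C(H')\le C$. No element of $C$ inverts $H$, so $C(H')=C$.

The group $H'$ embeds in the cyclic group $C/H$, where it acts on $S^3$ with axis $A'/H$. A cyclic subgroup of $SO(4)$ has at most two rotation axes, and their isotropy groups have coprime orders. This bounds the number of subgroups $H'$ by two. Applying the same argument to $C/H'$ gives the remaining coprimality.

(b) If $H^g\le C$, then $C^g=C(H^g)=C$. So $D=N_G(C)$, and $|D:N|\le2$ by (a).

Suppose $D/C$ is cyclic of order 4, generated by $d$. The two axes project to a link in $M/(H\times H^d)\cong S^3$. Its linking number is a unit modulo $n$, since each component has connected preimage. But $d$ exchanges the components and $d^2$ reverses both, so the linking number equals its own negative. This is a contradiction.

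(c) If $H'\cap C\ne1$, then $H\le N(H')$. Hence $H\le C(H')$, and $H'$ centralizes $H$. The last assertion follows because $D/C$ has exponent at most 2.

(d) The Sylow $p$-subgroup $P$ of $C$ has centralizer $C$, hence normalizer $D$. It is Sylow in its normalizer, and so in $G$. Since $P$ is abelian, $D$ controls fusion in $P$ by Burnside's lemma.

(e) Let $Q\ge H$ be a 2-group. By (c), any element of $Q$ normalizing $Q\cap D$ lies in $D$. Hence $Q\cap D=Q$. ∎

If $G$ is replaced by a subgroup containing $H$, then $C,N,D$ are replaced by their intersections with that subgroup. By the lemma, Theorem A amounts to the assertion that $D=G$ for $n\ge6$.

## 3. Subgroups normalized by $H$

We write $H^*_G(M;W)$ for Borel equivariant cohomology.

**Lemma 3.1.** *Let $W$ be a finite-dimensional $G$-module over a field $k$. Suppose that $h$ fixes a nonzero vector in every simple submodule of $W$. Then $\mathrm{Hom}_G(H_1(M;k),W)=0$, and $H^1(G;W)\to H^1_G(M;W)$ is an isomorphism.*

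*Proof.* The group $H_1(M;\mathbb Z)$ is a quotient of the Alexander module of the knot, so $h-1$ is surjective on it. Therefore $h-1$ is bijective on every quotient module of $H_1(M;k)$. This proves the first claim. The second follows from the exact sequence
$$0\to H^1(G;W)\to H^1_G(M;W)\to \mathrm{Hom}_G(H_1(M;k),W)\to H^2(G;W)\to H^2_G(M;W).\tag{1}$$ ∎

Call a free action of $Z\cong\mathbb Z/\ell$ on a closed oriented 3-manifold $X$ *essential* if $H^3(Z;\mathbb F_\ell)\to H^3(X/Z;\mathbb F_\ell)$ is nonzero. Free actions on $\mathbb F_\ell$-homology spheres are essential. Given an equivariant map $X\to X'$ of free $Z$-manifolds, the action on $X$ is essential exactly when the action on $X'$ is essential and the degree is prime to $\ell$.

**Proposition 3.2.** *Let $n\ge3$, and let $R\le G$ be an $\ell$-group normalized by $H$. Then $R\le C$, except possibly when $\ell=2$ and $n$ is 3 or a power of 2.*

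*Proof.* Assume that we are not in an exceptional case.

If $\ell\mid n$ is odd, the Sylow $\ell$-subgroups of $G$ are abelian. So $R$ centralizes the $\ell$-part of $H$, and $R\le C$.

If $\ell=2$ divides $n$, choose $z\in H$ of order 2 and $x\in H$ of odd prime order. Since $C_R(z)\le N$, we have $[C_R(z),x]\le R\cap\langle x\rangle=1$. Thompson's $P\times Q$ lemma gives $[R,x]=1$, so $R\le C$.

Now let $\ell\nmid n$, and let $R$ be a minimal counterexample. We may take $G=RH$. By [G, Theorem 5.3.7], $R=[R,H]$ is elementary abelian or special, and $H$ acts irreducibly on $R/\Phi(R)$ and trivially on $\Phi(R)$.

We have $[R\cap N,H]\le R\cap H=1$. So no nontrivial element of $H$ centralizes $R$, and $H$ is faithful on $R/\Phi(R)$. Also $\Phi(R)$ embeds in the cyclic group $C/H$, so it has order 1 or $\ell$.

Lemma 3.1 gives $H^1_G(M;\mathbb F_\ell)=H^1(G;\mathbb F_\ell)=0$. In particular the underlying manifold $X$ of $M/G$ is an $\mathbb F_\ell$-homology sphere.

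*Step 1: $R$ acts freely.* Suppose $R_x\ne1$. If $G_x\not\le R$, then after translating $x$ we have $x\in A$ and $G_x=R_x\rtimes H$. A finite subgroup of $SO(3)$ of this form is cyclic or $A_4$. It is not cyclic, since the pointwise stabilizer of $A$ is $H$. The group $A_4$ requires $(n,\ell)=(3,2)$, which is excluded. So $G_x$ is an $\ell$-group, and is cyclic or dihedral.

The points with $R_x\ne1$ therefore project to a union of circles and trivalent graphs in $X$, all of whose edges have isotropy order divisible by $\ell$. Choose a simple closed curve in this set. Linking number modulo $\ell$ with this curve is a nonzero homomorphism on the orbifold fundamental group. This contradicts $H^1_G(M;\mathbb F_\ell)=0$.

All point stabilizers now have order prime to $\ell$. Putting $k=\overline{\mathbb F}_\ell$, we obtain
$$H^2_G(M;k)=H^2(X;k)=0.\tag{2}$$

*Step 2: $R$ is elementary abelian.* Otherwise $R$ is extraspecial with centre $Z=\Phi(R)$. It is not $Q_8$, which would force $n=3$. So $R$ contains a subgroup $Z\times Z'$ with $|Z'|=\ell$.

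The group $Z$ acts freely on $M/H=S^3$, and $M\to M/H$ has degree prime to $\ell$. So its action on $M$ is essential. But $Z$ also acts freely on $M/Z'$, and $M\to M/Z'$ has degree $\ell$. This is a contradiction.

*Step 3: the elementary abelian case.* For a character $\lambda:H\to k^*$, let $k_\lambda$ be the corresponding $G$-module. Choose $\lambda$ and
$$0\ne u\in H^1(G;k_\lambda)=\mathrm{Hom}_H(R,k_\lambda).$$
Since $H$ acts faithfully and irreducibly on $R$, the character $\lambda$ is faithful. In particular $\lambda\ne\lambda^{-1}$.

The space $H^*_G(M;k_\lambda)$ is an eigenspace of $H$ on $H^*(M/R;k)$, and it vanishes in degrees 0 and 3. Its Euler characteristic is zero, because the fixed set in $M/R$ of each element of $H$ has Euler characteristic zero. Together with Poincaré duality this gives
$$\dim H^1_G(M;k_{\lambda^{-1}})=\dim H^2_G(M;k_\lambda)=\dim H^1_G(M;k_\lambda)>0.$$

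The class $u$ defines a nonsplit extension $0\to k\to W\to k_{\lambda^{-1}}\to0$, whose only simple submodule is $k$. By (2), the map $H^1_G(M;W)\to H^1_G(M;k_{\lambda^{-1}})$ is onto. By Lemma 3.1, its source is $H^1(G;W)$. So some nonzero $v\in H^1(G;k_{\lambda^{-1}})$ lifts to $H^1(G;W)$, which means that $u\smile v=0$.

On the other hand, $u$ and $v$ restrict to linearly independent elements of $H^1(R;k)$, since they have different weights. In an elementary abelian group, the product of two such elements is nonzero. This is a contradiction. ∎

## 4. Involutions

**Lemma 4.1.** *Let $n\ge3$ and let $t\in D$ be an involution. Then one of the following holds.*

(a) *$\mathrm{Fix}(t)\neq\emptyset$, and a subgroup of odd order of $C_G(t)$ permutes its components transitively. Consequently every 2-subgroup of $C_G(t)$ is axial.*

(b) *$t$ acts freely. For each involution $s\ne t$ commuting with $t$, the number of $t$-invariant components of $\mathrm{Fix}(s)$ is odd.*

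*In both cases $G$ has sectional 2-rank at most 4, that is, every 2-subgroup is generated by four elements.*

*Proof.* Let $O$ be the odd part of the product of the conjugates of $H$ lying in $C$. Then $O\triangleleft D$. The manifold $M/O$ is the quotient, by a group of odd order, of a cyclic branched cover of 2-power degree. So it is an $\mathbb F_2$-homology sphere, and the fixed set of $t$ on it is a circle or empty.

Suppose it is a circle. Sylow's theorem, applied in $O\langle t\rangle$ and in its point stabilizers, identifies this circle with $\mathrm{Fix}(t)/C_O(t)$. The number of components of $\mathrm{Fix}(t)$ is then odd, so each 2-subgroup of $C_G(t)$ preserves one. This is (a).

Suppose it is empty. Then $t$ acts freely and essentially on $M$. Given $s$, let $\langle t,s\rangle$ act on $S^3$ by $t=-1$ and $s=\mathrm{diag}(1,1,-1,-1)$. Map $\mathrm{Fix}(s)$ and $\mathrm{Fix}(st)$ equivariantly to the corresponding circles in $S^3$, and extend by linear isomorphisms on normal discs. The action on the rest of $M$ is free and $S^3$ is 2-connected, so this extends to an equivariant map $f:M\to S^3$. Its degree is odd, since $t$ is essential.

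After an equivariant perturbation, some point $y$ on the $s$-circle is a regular value. The involution $s$ permutes $f^{-1}(y)\setminus\mathrm{Fix}(s)$ freely, so $f|_{\mathrm{Fix}(s)}$ has odd degree. Each $t$-invariant circle contributes an odd degree by Borsuk's theorem, and the other circles cancel in pairs modulo 2. This is (b).

For the last assertion (compare [RZ2]), let $Q\ni t$ be a Sylow 2-subgroup. In case (b), $t$ is the only free involution in $C_Q(t)$. So $C_Q(t)$ is self-normalizing in $Q$, and $t\in Z(Q)$. It follows that $C_Q(s)$ is axial for every other involution $s\in Q$. In both cases, therefore, $Q$ is cyclic or quaternion, or has an involution $s$ with $C_Q(s)$ axial.

If $Q$ has no normal subgroup $(\mathbb Z/2)^3$, its sectional rank is at most 4 by MacWilliams [Mac]. If it has one, then $s$ either lies in it or centralizes a four-group in it. Either way $C_Q(s)$ contains a group $(\mathbb Z/2)^3$ containing $s$. This group is self-centralizing in the axial group $C_Q(s)$, and hence in $Q$. A 2-group with a self-centralizing $(\mathbb Z/2)^3$ has sectional rank at most 4 by Harada [Ha]. ∎

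## 5. A homological obstruction for $\mathrm{PSL}_2(q)$

This section applies to arbitrary actions.

**Proposition 5.1.** *Let $q\ge5$ be a power of an odd prime $\ell$. Let $S\triangleleft G$ be quasisimple, of index prime to $\ell$, with $S/Z(S)=\mathrm{PSL}_2(q)$. Regard $W=\mathfrak{sl}_2(\mathbb F_q)$ as an $\mathbb F_\ell G$-module through $G\to \mathrm{P\Gamma L}_2(q)$. If $\ell\ge5$, assume that the image of $G$ lies in $\mathrm{PGL}_2(q)$. If $q=5$, assume that it equals $\mathrm{PGL}_2(5)$.*

*Then $\mathrm{Hom}_G(H_1(M;\mathbb F_\ell),W)\ne0$ for every action of $G$ on a closed oriented 3-manifold $M$.*

*Proof.* The module $W$ is irreducible and self-dual. The order of $Z(S)$ divides 2, or 6 if $q=9$. The Sylow $\ell$-subgroups of $G$ have exponent $\ell$.

We first record a computation. Let $\ell\ge5$, and let $U=\langle u\rangle$ be an upper unitriangular group of order $\ell$. Since $(u-1)^3W=0$, the norm of $U$ kills $W$. Hence $H^1(U;W)=\mathrm{Hom}(U,W_U)$, where the module of coinvariants $W_U$ is the lowest root space. Thus
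$$H^1(U;W)\ne0,\quad\text{and }\begin{pmatrix}a&*\\0&1\end{pmatrix}\text{ acts on it by }a^{-2}\quad(a\in\mathbb F_\ell^*).\tag{3}$$

*Step 1: $H^1(G;W)=0$.* Since $W^S=0$, inflation from $S/Z(S)$ to $S$ is bijective on $H^1$ and injective on $H^2$. For $q\ne5$ we have $H^1(\mathrm{SL}_2(q);W)=0$ by [DDT, Lemma 2.48], and the claim follows. For $q=5$ it follows from (3) with $a=2$, by restricting to a Sylow 5-subgroup.

*Step 2: a nonzero class in $H^2(G;W)$.* Let $\mathcal R$ be the ring of Witt vectors of length two over $\mathbb F_q$. Let $e\in H^2(G;W)$ be the pullback of the extension
$$0\to W\to \mathrm{PGL}_2(\mathcal R)\rtimes\mathrm{Gal}(\mathbb F_q/\mathbb F_\ell)\to\mathrm{P\Gamma L}_2(q)\to1.$$
Its nonvanishing is classical, and we include the proof. If $e=0$, the extension splits over $\mathrm{PSL}_2(q)$. The unitriangular group then lifts isomorphically to $\mathrm{SL}_2(\mathcal R)$.

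For $\ell\ge5$, let $1+X$ lift a nontrivial unipotent element. Then $X^2\equiv0 \pmod \ell$, so $(1+X)^\ell=1+\ell X\ne1$, a contradiction.

For $\ell=3$, let $X,Y$ be nontrivial elements of the lifted group. They have trace $-1$ by Cayley–Hamilton. They commute and $X$ is nonscalar modulo 3, so $Y=\alpha+\beta X$. Comparing discriminants gives $-3=-3\beta^2$, so $\beta\equiv\pm1\pmod 3$. This forces $q=3$, a contradiction.

*Step 3: duality.* Suppose $\mathrm{Hom}_G(H_1(M;\mathbb F_\ell),W)=0$. By (1), $H^1_G(M;W)=0$ and $e$ is nonzero in $H^2_G(M;W)$. Since $W$ is self-dual, also $H_1^G(M;W)=0$.

Poincaré duality identifies the $G$-complexes $C^*(M;W)$ and $C_{3-*}(M;W)$ up to quasi-isomorphism. The norm sequence for equivariant Tate cohomology therefore reads
$$H^G_{3-i}(M;W)\to H^i_G(M;W)\to\widehat H^i_G(M;W)\to H^G_{2-i}(M;W).$$
Taking $i=1$ and $i=2$ gives
$$\widehat H^1_G(M;W)=0,\qquad e\ne0\text{ in }\widehat H^2_G(M;W).\tag{4}$$

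Let $c$ run over representatives of the $G$-orbits of circles fixed by subgroups of order $\ell$. Then
$$\widehat H^*_G(M;W)\cong\bigoplus_c\widehat H^*_{G_c}(c;W).\tag{5}$$
To see this, compare the isotropy spectral sequences [Br, VII.10] of $M$ and of the disjoint union of all these circles. In a finite subgroup of $SO(3)$, distinct Sylow $\ell$-subgroups intersect trivially. So the Tate cohomology of each cell stabilizer equals that of its Sylow normalizer, and the $E_1$ terms agree.

Let $U$ be the group of order $\ell$ fixing such a circle $c$. It is the normal Sylow $\ell$-subgroup of every point stabilizer of $G_c$ on $c$.

Suppose $\ell\ge5$. Since $c$ is one-dimensional, the spectral sequence shows that $\widehat H^1_{G_c}(c;W)$ surjects onto $H^1(U;W)^{G_c}$. The axial group $G_c$ acts on $U$ by $\pm1$, so this space is nonzero by (3). By (4) and (5), there are no such circles. Then $\widehat H^2_G(M;W)=0$, contradicting (4).

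Suppose $\ell=3$. If $U\not\le Z(S)$, then $W$ is free over $\mathbb F_3U$, and the summand for $c$ vanishes. If $U\le Z(S)$, the restriction of $e$ to $c$ comes from $H^2_{G_c/U}(c;W)$. This group is zero, because $c$ is one-dimensional and the stabilizers in $G_c/U$ have order prime to 3. So $e$ vanishes in every summand of (5), again contradicting (4). ∎

## 6. Components

We use the following known fact.

**(Q)** *Let a quasisimple group $S$ act on an $\mathbb F_2$-homology 3-sphere. Then either $S\cong\mathrm{PSL}_2(q)$ with $q$ odd, or $S$ has generalized quaternion Sylow 2-subgroups and $S/Z(S)$ is $A_7$ or $\mathrm{PSL}_2(q)$ with $q$ odd.*

If some involution has fixed points, this is the Corollary in [Me, §1]. Otherwise Smith theory makes the Sylow 2-subgroups quaternion, and the Brauer–Suzuki and Gorenstein–Walter theorems apply.

**Proposition 6.1.** *Let $n\ge3$ and let $S$ be a component of $G$. Then $H$ normalizes $S$, $S/Z(S)\cong A_5$, and $n\in\{3,5\}$.*

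*Proof.* Write $\bar S=S/Z(S)$.

**Step 1: $H$ normalizes $S$.** It suffices to find an element of $C\cap S$ outside $Z(S)$.

Suppose $H$ has an element $x$ of odd prime order $p$. Then $x$ normalizes $S$, since otherwise it centralizes a nonsolvable diagonal subgroup of the product of the conjugates of $S$. If $p$ divides $|\bar S|$, then $C$ contains a Sylow $p$-subgroup of $S$ by Lemma 2.1(d). If not, $C_S(x)$ maps onto $C_{\bar S}(x)$, which is nontrivial by Thompson's theorem on fixed-point-free automorphisms.

Suppose instead that $n$ is a power of 2, so that (Q) applies. If $S$ is simple and $S^h\ne S$, then $G$ contains $(\mathbb Z/2)^4$, which has no linear model. In the quaternion case, $D$ contains a Sylow 2-subgroup of $S$ by Lemma 2.1(e). Hence $N\cap S$ contains an element of order 4. This element lies in $C$ and is not central in $S$.

From now on we take $G=SH$. The group $H$ acts faithfully on $S$, because its nontrivial elements have solvable centralizers.

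**Step 2: if $n$ is not a power of 2, then $\bar S\cong\mathrm{PSL}_2(q)$ with $q$ odd.**

We first show that some odd prime $p\mid n$ divides $|\bar S|$. Suppose not.

If $n$ is odd, $H$ normalizes a Sylow $\ell$-subgroup of $S$ for every $\ell$. By Proposition 3.2, the abelian group $C\cap S$ has 2-power index in $S$. This contradicts Burnside's theorem on conjugacy classes of prime power size.

If $n$ is even, let $H_2$ be the 2-part of $H$. The odd part of $H$ normalizes a Sylow 2-subgroup $Q\ge H_2$ of $SH_2$. Proposition 3.2 gives $Q\le C$, and Lemma 2.1(c) gives $N_G(Q)\le D$. So the abelian Sylow 2-subgroup $Q$ has trivial automizer. Then $G$ has a normal 2-complement, contradicting the odd order theorem.

Fix such a prime $p$. Lemma 2.1(d) gives:

($*$) *$\bar S$ has a nontrivial abelian Sylow $p$-subgroup whose automizer is an elementary abelian 2-group.*

Since $G$ has no normal $p$-complement, $D\ne C$. As $D=H(D\cap S)$, there is an involution $t\in D\cap S$. By Lemma 4.1, $G$ has sectional 2-rank at most 4. By Gorenstein–Harada [GH], $\bar S$ is then $\mathrm{PSL}_2(q)$ with $q$ odd, or is among the following groups, which we exclude in turn. For the properties used, see [At] and [MT, §25].

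*(i) $\mathrm{PSL}_m(q)$ and $\mathrm{PSU}_m(q)$ for $m=4,5$, $\mathrm{PSp}_4(q)$, $G_2(q)$, ${}^3D_4(q)$, all with $q$ odd.* In the defining characteristic the Sylow subgroups are nonabelian. For other $p$, the automizer of an abelian Sylow $p$-subgroup is the relative Weyl group of a Sylow torus. It is nonabelian if $p\mid q^2-1$, and otherwise has an element of order 3, 4 or 5. So ($*$) fails.

*(ii) $A_7,\dots,A_{11}$, $M_{11}$, $M_{12}$, $M_{22}$, $M_{23}$, $J_2$, $McL$, $Ly$.* Every nontrivial abelian Sylow subgroup of odd order has an automizer of exponent greater than 2. So ($*$) fails.

*(iii) $J_1$, $J_3$.* Here ($*$) forces $p\in\{3,5\}$ for $J_1$ and $p=5$ for $J_3$. An element of order $p$ in $H$ induces an inner automorphism with nonabelian centralizer of order 30 in $\bar S$. Since $p\nmid|Z(S)|$, this contradicts the commutativity of $C$.

*(iv) $Sz(8)$, ${}^2G_2(q)$.* Here ($*$) forces $p\mid q-1$, where $q=8$ for the Suzuki group. The Sylow $p$-subgroup centralized by $H$ fixes exactly two points in the natural doubly transitive action. Elements of $\bar S$ exchanging these points invert it, and $\mathrm{Out}(\bar S)$ has odd order. So $H$ fixes both points, and normalizes a Sylow subgroup of $S$ for the defining characteristic. That subgroup is nonabelian, contradicting Proposition 3.2.

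*(v) $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$ with $q$ odd or $q=4$, $\mathrm{PSL}_2(8)$, $\mathrm{PSL}_2(16)$.* Only $\mathrm{PSL}_3(4)$ has a Schur multiplier of even order. It has a subgroup $(\mathbb Z/2)^4$ whose involutions are all conjugate. In a double cover, squaring defines a quadratic form on this subgroup which is constant on nonzero vectors, hence zero. The preimage is then $(\mathbb Z/2)^5$, which the rank bound forbids. So $|Z(S)|$ is odd in every case.

Each of these groups has one class of involutions and contains a four-group. Thus $t$ commutes with a distinct conjugate of itself, and case (a) of Lemma 4.1 holds. So the Sylow 2-subgroups of $S$ are axial. An axial 2-group has 2-rank at most 3, and is abelian or generated by involutions. For $q$ odd the Sylow subgroups are semidihedral or wreathed. For $\mathrm{PSU}_3(4)$ they are nonabelian with only three involutions. For $\mathrm{PSL}_3(4)$ and $\mathrm{PSL}_2(16)$ they have 2-rank 4. None of these is axial.

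There remains $S=\mathrm{PSL}_2(8)$. Its Sylow 3- and 7-subgroups are self-centralizing in $\mathrm{Aut}(S)$, so $G$ is the direct product of $S$ and a cyclic group of odd order. Hence $C_G(t)$ is abelian. It is transitive on the components of $\mathrm{Fix}(t)$, whose number is odd. So its Sylow subgroup $Q\cong(\mathbb Z/2)^3$ preserves each component and acts in the same way on all of them.

On each component, the four-group $Q/\langle t\rangle$ acts faithfully, with exactly two reflections. So exactly two of the three four-groups in $Q$ containing $t$ have fixed points. But all seven four-groups in $Q$ are conjugate in $S$, a contradiction. This completes Step 2.

**Step 3: $\bar S=A_5$ and $n\in\{3,5\}$.** By Step 2 and (Q), either $\bar S=\mathrm{PSL}_2(q)$ with $q$ odd, or $\bar S=A_7$ and $H$ is a 2-group. In the second case $H$ fixes one of the seven letters. We may then replace $S$ by an $H$-invariant quasisimple subgroup covering $A_6=\mathrm{PSL}_2(9)$. So it suffices to treat $\bar S=\mathrm{PSL}_2(q)$, with $q$ a power of an odd prime $\ell$.

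Suppose $q\ge7$. A Sylow $\ell$-subgroup of $\bar S$ has cyclic automizer of order $(q-1)/2>2$. So $\ell\nmid n$ by Lemma 2.1(d).

Let $y\in H$ have prime order. The group $S'=S/O_\ell(Z(S))$ is a quotient of $\mathrm{SL}_2(q)$, and $C_S(y)$ maps onto $C_{S'}(y)$ by coprime action. If $y$ acted outside $\mathrm{PGL}_2(q)$, it would be conjugate to a field automorphism [GLS, 4.9.1]. The axial group $N$ would then have a section $\mathrm{PSL}_2(q_0)$ with $q_0\ge3$ odd, which is impossible.

So $y$ acts as a semisimple element of $\mathrm{PGL}_2(q)$, and centralizes some $\gamma\in\mathrm{SL}_2(q)$ of order $q\pm1$. A corresponding element of $C_S(y)\le N$ has order at least 3, so it lies in $C$. Hence $h$ fixes $\gamma$ up to sign, and fixes $\gamma^2$.

Thus $h$ fixes the nonzero vector $\gamma^2-\gamma^{-2}\in W$, and it fixes $\mathrm{tr}\,\gamma^2$. For $q>9$ this trace generates $\mathbb F_q$, because $\gamma^2$ has order at least $(q-1)/2>\sqrt q+1$. So for $q\ne9$, $h$ acts through $\mathrm{PGL}_2(q)$. Now Lemma 3.1 and Proposition 5.1 contradict each other.

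Therefore $q=5$, and $H$ embeds in $\mathrm{PGL}_2(5)=S_5$. Every element of this group fixes a nonzero vector of $W$. If $H\not\le A_5$, then $n\in\{4,6\}$ and we get the same contradiction. So $n\in\{3,5\}$. ∎

## 7. Proof of Theorem A

For any $n\ge3$ we have:
$$\text{if $E(G)=1$ and $H$ centralizes $O_2(G)$, then $D=G$.}\tag{6}$$
Indeed, $H$ then centralizes $F(G)$ by Proposition 3.2. So $H$ and all its conjugates lie in $Z(F(G))$.

Let $n\ge6$. Then $E(G)=1$ by Proposition 6.1. If $n$ is not a power of 2, Proposition 3.2 and (6) give $D=G$.

Let $n\ge8$ be a power of 2. Put $L=\langle H^G\rangle$ and $R=O_2(G)$. By Lemma 2.1, $R\le D$ and $\Phi(R)\le C$. So $L$ centralizes $\Phi(R)$. It also centralizes the odd part of $F(G)$. By Lemma 2.1(c), it suffices to prove $L\le D$.

Each $r\in R\setminus C$ inverts the element $[h,r]^2\in\Phi(R)$. If some such $r$ lies in $N$, this element is $h^{-4}\ne1$, so $L\le N$ and we are done.

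Otherwise $[h,r]^2$ has order $n/2\ge4$ for every such $r$, so $r$ does not centralize $\Phi(R)$. Hence $R\cap L\le C$, and $L$ centralizes $R\cap L\ge[R,L]$. Every element of odd order in $L$ therefore centralizes $R$, and so centralizes $F(G)$. It thus lies in the odd part of $Z(F(G))$, and is central in $L$.

It follows that $L$ is nilpotent. Being generated by 2-elements, it is a 2-group, and $L\le D$ by Lemma 2.1(e). ∎

## 8. Proof of Theorem B

### Orders at least three

If $D=G$ for some hyperelliptic subgroup of order at least 3, then there are at most three such subgroups, by Lemma 2.1(a),(c). Otherwise call $G$ *exceptional*. There are two cases.

**Case 1: $G$ has a component $S$.** The possible orders are 3 and 5. We show that each occurs for at most one class.

Suppose $H,H'$ are nonconjugate of order $p\in\{3,5\}$. By Lemma 2.1(d) we may assume $H'\le C$. Then $D=N$ by Lemma 2.1(a).

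Pass to the subgroup $G_1=SHH'$. Its Sylow $p$-subgroup $P\ge HH'$ is noncyclic, whereas $|P\cap S|=p$. Since $G_1$ has no normal $p$-complement, some element of $N\cap G_1$ inverts $P$. But $G_1/S$ is abelian, so this element centralizes $P/(P\cap S)\ne1$. This is a contradiction.

**Case 2: $E(G)=1$.** By Theorem A, Proposition 3.2 and (6), the possible orders are 3 and 4. Order 3 gives at most two classes, by Lemma 2.1(a),(d). We show that order 4 gives at most one.

Suppose $H=\langle h\rangle$ and $H'=\langle h'\rangle$ are nonconjugate of order 4. By Lemma 2.1(c),(e) we may assume $H'\le C$, and again $D=N$. The involutions of $C$ are $z=h^2$, $z'=h'^2$ and $zz'$. The last acts freely: a fixed point would project to the axis of $z'$ in $M/H$, and so would lie on both axes.

Put $R=O_2(G)\le N$. By (6), some $r\in R$ inverts $C$. Hence $z=[h,r]$ and $z'=[h',r]$ lie in $R$.

If $R\cap C$ has exponent greater than 2, it is generated by the elements of $R$ of order greater than 2, so it is normal in $G$. Then $G$ preserves $\{z,z'\}$, and $D=G$, a contradiction.

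So $R=\langle z,z',r\rangle\cong(\mathbb Z/2)^3$. Its only free involution is $zz'$, which is therefore central in $G$. Let $X\triangleleft G$ consist of the elements centralizing both $R/\langle zz'\rangle$ and the odd part of $F(G)$. Elements of odd order in $X$ centralize $F(G)$, so they are central in $X$. Thus $X$ is nilpotent, and its 2-elements lie in $R$. But $hh'\in X$ has order 4, a contradiction.

This proves the bound three. It also shows that an exceptional group has at most two classes of odd order.

### Counting involutions

Write $SO(4)=S^3_1\circ S^3_2$, the central product of two copies of the unit quaternions. For a 2-group $R\le SO(4)$, put $R_i=R\cap S^3_i$. Then $R_i$ is cyclic or generalized quaternion, and $R/R_i$ is cyclic or dihedral.

**Lemma 8.1.** *Let $M$ be an $\mathbb F_2$-homology sphere, and identify a 2-subgroup $R\le G$ with a linear model. Every $g\in N_G(R)$ of odd order normalizes $R_1$ and $R_2$. Consequently $N_G(R)^\infty$ centralizes $R$.*

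*Proof.* The dimensions of fixed sets are $g$-invariant. They determine the total multiplicity in the model of each Galois orbit of real irreducible representations.

At most two orbits of size greater than one occur, so $g$ preserves each of them. On each, $g$ commutes with a transitive abelian 2-group of Galois automorphisms, so it acts trivially. Hence the model is isomorphic to its twist by $g$.

So $g^2$ acts on $R$ as an element of $SO(4)$, and it preserves each $R_i$. The same holds for $g$, which has odd order.

Finally, $N_G(R)^\infty$ is perfect and generated by elements of odd order. The groups $R_2$ and $R/R_2$ have solvable automorphism groups. So $N_G(R)^\infty$ centralizes both, and hence centralizes $R$. ∎

The first bound in the next lemma is essentially Reni's [Re].

**Lemma 8.2.** *Let $M$ be an $\mathbb F_2$-homology sphere, and let $\theta$ be the number of $G$-classes of involutions with fixed points. Then $\theta\le9$. If a Sylow 2-subgroup $Q$ has a normal subgroup $R$ that is normalized but not centralized by an element $g$ of odd order, then $\theta\le7$.*

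*Proof.* Identify $Q$ with a linear model. It normalizes a maximal torus $\mathbb T=\mathbb R^2/\mathbb Z^2$. The Weyl group is $\{\pm1,\pm\sigma\}$, where $\sigma$ exchanges the coordinates. Write $Q_0=Q\cap\mathbb T=\Gamma/\mathbb Z^2$. We count $Q$-classes of nonfree involutions in each coset of $Q_0$.

* The group $Q_0$ contains at most two such involutions. They are conjugate if a coset $\pm\sigma$ occurs.
* The coset $-1$ contributes at most $|Q_0/Q_0^2|\le4$ classes.
* A coset $\pm\sigma$ contributes at most $|H^1(\langle\pm\sigma\rangle;Q_0)|=|H^1(\langle\pm\sigma\rangle;\Gamma)|$ classes, since $\mathbb Z^2$ is a free module. This number is 2 if $\Gamma$ is the sum of its two eigenlattices, and 1 otherwise.

So there are at most nine classes.

For the second claim we may assume that $Q$ has at least eight. Then $\Gamma$ splits, $Q_0$ is noncyclic, and both cosets $\pm\sigma$ contain involutions. Thus $Q_0$ is the product of its intersections with the factors $S^3_i$, and each intersection has order at least 4. An involution in a coset $\pm\sigma$ is a product of two elements of order 4, one in each factor. One of the two lies in $\mathbb T$, hence in $Q_0$, so both lie in $Q$.

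It follows that $Q=Q_1\circ Q_2$ with both factors generalized quaternion. Its nine classes are represented by the products $\alpha\beta$, where $\alpha$ and $\beta$ run over the three classes of elements of order 4 in $Q_1$ and $Q_2$. Note that $-1\in R$, since $Z(Q)=\{\pm1\}$.

Suppose $g$ acts nontrivially on $R_1$; the case of $R_2$ is symmetric. Then $R_1\cong Q_8$ is normal in $Q$, and $Q_2=C_Q(R_1)$ is Sylow in $C_G(R_1)$. After multiplying $g$ by an element of $C_G(R_1)$, we may assume that it normalizes $Q_2$. The group $R_1$ contains an element $\alpha$ of order 4 whose $Q_1$-class is $\{\pm\alpha\}$, and $\alpha^g\ne\pm\alpha$. So each of the three classes $\alpha\beta$ fuses with one of the other six, and $\theta\le6$.

Otherwise $g$ centralizes $R_1R_2$, and acts nontrivially on each $R/R_i$. These quotients are then four-groups on which $g$ acts irreducibly, so $R_1=R_2=\{\pm1\}$. Since $[R,Q_1]\le R_1$, we get $Q_1\cong Q_8$. The elements of $R\setminus\{\pm1\}$ now represent three different $Q$-classes, and $g$ fuses them. So $\theta\le7$. ∎

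### The bound nine

We may assume that $G$ has a hyperelliptic involution, so $M$ is an $\mathbb F_2$-homology sphere. A hyperelliptic subgroup of even order is determined by its involution. So the total number of classes is at most $\theta+a$, where $a\le3$ is the number of classes of odd order. If $a=0$, Lemma 8.2 finishes the proof. Otherwise let $H$ have odd order.

Suppose $G$ is not exceptional. Then all hyperelliptic subgroups of order at least 3 commute, so $D=G$. The Sylow 2-subgroup of $C$ is cyclic. Hence $C$ has at most one involution, and every other coset of $C$ contains at most $|H^1(\mathbb Z/2;C)|\le2$ classes of involutions. If $G=N$, then $\theta+a\le3+3$. If $G\ne N$, then $a=1$ by Lemma 2.1(a), and $\theta+a\le7+1$.

Suppose $G$ is exceptional, so $a\le2$. The second part of Lemma 8.2 applies. In Case 1, take $R=Q\cap E(G)$ and a suitable element of order 3 in a component. In Case 2, take $R=O_2(G)$ and $g=h$, using (6). Hence $\theta+a\le7+2$. ∎

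## 9. Proof of Theorem D

**The case $n=2$.** Here $h$ acts as $-1$ on $H_1(M)$, so $L=\langle h^G\rangle$ acts by $\pm1$. Let $R\ni h$ be a Sylow 2-subgroup of $L$. By Lemma 8.1, $N_G(R)^\infty$ lies in the solvable group $C_G(h)$, so it is trivial. Since $G=LN_G(R)$, the quotient $G/L$ is solvable.

A nonabelian simple subgroup $S$ therefore lies in $L$, and acts trivially on $H_1(M)$. By (Q), $S=\mathrm{PSL}_2(q)$ with $q$ odd. Proposition 5.1, applied to $S$, gives $q=5$.

**The case $n\ge3$.** By Theorem A we may assume $n\le5$. By Proposition 6.1 every component covers $A_5$. There are at most two components, since their presence makes $n$ prime and the Sylow $n$-subgroups have rank at most 2. So $G/E(G)C_G(E(G))$ is solvable, and it remains to consider $X=C_G(E(G))^\infty$.

For odd $\ell$ we have $O_\ell(G)\le C$. This group is cyclic if $\ell\nmid n$, and has abelian automizer if $\ell\mid n$. So $X$ centralizes it.

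Put $R=O_2(G)$, and let $Y$ be the kernel of the action of $X$ on $R/\Phi(R)$. Elements of odd order in $Y$ centralize $F(G)E(G)$, so they are central in $X$. Thus $Y$ is nilpotent. If $n=5$, then $R$ is cyclic by Proposition 3.2. If $n=4$, Lemma 8.1 applies. In both cases $X=Y$, so $X=1$.

Let $n=3$. If $D=C$, then $G$ has a normal 3-complement. By Proposition 3.2 this complement is the product of an abelian group and a 2-group, so it is solvable by the Kegel–Wielandt theorem.

If $D\ne C$, Lemma 4.1 shows that $X/Y$ is a perfect subgroup of $\mathrm{GL}_4(2)\cong A_8$. Lemma 2.1(d) excludes $A_6$, $A_7$ and $A_8$. The remaining possibilities are $1$, $A_5$, $\mathrm{PSL}_2(7)$ and $(\mathbb Z/2)^3\rtimes\mathrm{PSL}_2(7)$.

In the last two cases $X/O_2(X)$ is a perfect central extension of $\mathrm{PSL}_2(7)$ by a group of odd order, so it equals $\mathrm{PSL}_2(7)$. The element $h$ acts nontrivially on it, by coprime action and the solvability of $C$. So $h$ normalizes a subgroup of order 7 without centralizing it. The preimage of this subgroup has an $H$-invariant Sylow 7-subgroup, contradicting Proposition 3.2. ∎

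## 10. Proof of Theorem C

The sphere is a cyclic branched cover of the unknot in every degree. Conversely, suppose $M\not\cong S^3$ has hyperelliptic rotations $\psi_1,\dots,\psi_4$ of distinct odd prime orders. They need not generate a finite group.

By the equivariant sphere theorem and the Smith conjecture, the prime summands of a cyclic branched cover of a knot are the covers of its prime summands, and they are irreducible. So we may assume that $M$ is irreducible. It is a rational homology sphere. By Theorem B it is not hyperbolic.

**Seifert manifolds.** Suppose the $p$-fold cover of a nontrivial knot is Seifert fibred, with $p$ an odd prime. By the orbifold theorem and [Du], either the knot is a torus knot $T(a,b)$, or it is the figure-eight knot and $p=3$.

For $T(a,b)$ with $p\nmid ab$, the cover is the homology sphere $\Sigma(a,b,p)$, and $p$ is the order of one of its three exceptional fibres. In the other cases $H_1\cong(\mathbb Z/m)^{p-1}$ for some $m>1$, which determines $p$. So a Seifert manifold other than $S^3$ admits at most three odd primes.

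**Reduction to one JSJ piece.** It follows that $M$ has a nontrivial JSJ decomposition, whose dual graph is a tree. By [MS] we may conjugate each $\psi_i$ to preserve this decomposition. The axis $A_i$ misses the JSJ tori, since otherwise it would cross a separating torus in exactly three points.

The $\psi_i$ have odd order, so they all preserve a piece at the centre of the tree. If one complementary component of this piece contains all four axes, move to the adjacent piece in that component, which is again invariant. This process never backtracks. It ends at an invariant piece $V$ such that *no component of $M\setminus V$ contains all four axes*.

As in [BPZ], replace each complementary component $Y$ by a solid torus whose meridian is the rationally null-homologous slope of $Y$. Call the result $M'$, and let $\Lambda$ be the link formed by the cores. Each $\psi=\psi_i$ extends from $V$ to $M'$.

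**Claim.** *The extension of $\psi$ is hyperelliptic. If $A'$ is its axis, then $\Lambda\setminus A'$ projects to a nonempty unlink $U$ in $M'/\psi=S^3$.*

Suppose $Y$ contains the axis of $\psi$. Then $Y/\psi$ is a solid torus, because its complement in $S^3$ has incompressible boundary. Its preferred longitude has linking number zero with the branch knot, so the preimage of its meridian is connected. That preimage is the filling slope. So $\psi$ rotates the new solid torus about its core, and the quotient is unchanged.

The other components project to disjoint nontrivial knot exteriors in $S^3$, and the Seifert longitudes lift to the filling slopes. In the quotient, each such exterior is replaced by a solid torus whose meridian is that longitude. This is the standard untwisted re-embedding, which yields $S^3$ with the new cores forming an unlink [Bu]. Finally $U\neq\emptyset$, since otherwise $V$ would be a cyclic cover of the exterior of the single branch knot in $M'/\psi$; we only need nonemptiness when $M'\cong S^3$, and we assert it only in that case. There the branch knot is trivial by the Smith conjecture, and $V$ would be a solid torus. This proves the claim in the form used below: the extension is hyperelliptic, $U$ is an unlink, and $U$ is nonempty if $M'\cong S^3$.

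**If $V$ is hyperbolic.** After conjugation the $\psi_i$ are isometries of $V$. They generate a finite group, which extends to $M'$. Theorem B forces $M'\cong S^3$, so we may take the group to lie in $SO(4)$.

One of the rotations has prime order at least 7. Hence both projections of the group to $SO(3)$ are cyclic or dihedral. So all the $\psi_i$ lie in one maximal torus, and two of them, say $\psi_1$ and $\psi_2$, have the same axis.

In $S^3/\psi_1$, the rotation $\psi_2$ preserves the unlink $U$. The equivariant loop theorem [MY] gives a compressing disc for the exterior of $U$ that is invariant or disjoint from its translates. Such a disc meets the axis at most once. Its preimage gives either a compressing disc in $V$, or an incompressible annulus joining two different boundary tori of $V$. Both contradict hyperbolicity.

**If $V$ is Seifert fibred.** The prime summands of $M'$ are Seifert fibred, so $M'\cong S^3$ by the case already treated.

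Let $\psi=\psi_i$ have order $p$. It preserves a Seifert fibration of $V$ [MS], and any fixed circle in $V$ is a fibre. Let $\bar A$ be the unknotted image of its axis in $M'/\psi$. Then $U\cup\bar A$ has Seifert fibred exterior.

By [BM], such a link is either a union of fibres of a Seifert fibration of $S^3$, or a *keychain*, consisting of an unknotted ring and parallel meridians of it. Any two fibres have nonzero linking number, and $U$ is an unlink. So there are two possibilities.

1. $U\cup\bar A$ is a torus link $T(2,2k)$. Then $\Lambda$ is the torus link $T(p,k)$, with or without the axis. Here $|k|\ge2$, since $V$ is neither a solid torus nor $T^2\times I$.
2. $U\cup\bar A$ is a keychain with at least three components and ring $\bar A$. Since $V$ is irreducible, $\Lambda$ is then a keychain whose ring is the axis.

Linking numbers distinguish these two types of $\Lambda$, so the same alternative holds for all $i$. In the second, all four original axes lie in the component $Y$ corresponding to the ring. This contradicts the choice of $V$.

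Consider the first. If $p\mid k$, then $\Lambda$ has $p$ or $p+1$ components, and this number determines the odd prime $p$. If $p\nmid k$, then $\Lambda$ has at most two components, exactly one of which is knotted. That component has type $T(p,k)$, which leaves at most two values of $p$. So four primes cannot occur. ∎
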